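# The pseudospectrum and transient growth of near-extremal Kaluza-Klein black holes in Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the transient growth, the distance to dynamical instability and the pseudospectrum in the unstable half-plane for tensor perturbations of the Maeda-Dadhich black hole, in the limit of small surface gravity $\kappa$. The energy on ingoing null slices cannot grow, so we supplement it with $p$ transversal derivatives near the horizon. Let $h$ be the AdS$_2$ weight of the mode and $\beta=p-h-\frac12$. For $\beta<0$ the evolution operator is bounded uniformly in $\kappa$. For $\beta>0$ we prove that its norm is $\kappa^{-\beta}[C_p e^{-h\kappa v}(1-e^{-\kappa v})^\beta+o(1)]$, uniformly in the time $v$, and we identify $C_p>0$. The complex stability radius is asymptotic to a constant times $\kappa^{1+\beta}$, and the rescaled resolvent norm converges to a hypergeometric profile. The growth is carried by one conserved charge of the extremal black hole, which is the Aretakis constant when $h$ is an integer. Arbitrarily large transient growth thus occurs on black holes whose tensor modes all decay.

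## I. INTRODUCTION

The operators that govern black hole perturbations are non-normal. Their quasinormal modes (QNMs) therefore determine neither the sensitivity of the spectrum nor the behaviour at intermediate times. Both questions are studied through the pseudospectrum and the norm $G(v)$ of the evolution operator [1–4].

Chen, Wu and Guo [5] applied these tools to tensor perturbations of the Maeda-Dadhich black hole [6] in null slicing. They computed the pseudospectrum and the complex stability radius numerically, and reported a transient growth of the energy norm. Besson, Carballo, Pantelidou and Withers [7] later observed that the energy changes only by a boundary flux, so that this growth cannot occur in the continuum problem. In the energy norm one finds plateaus instead [4]. Growth has been found numerically for charged fields that borrow energy from a gauge field [8], and in Sobolev norms for the Pöschl-Teller model [9]. Such norms also underlie the regularity definition of QNMs [10]. The review [7] lists the relation between these transients and the Aretakis instability [11] as an open question.

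The Aretakis instability is known to leave a transient remnant near extremality. Gralla, Zimmerman and Zimmerman [12] derived its profile by matched asymptotic expansions and a sum over near-horizon modes; see [13] for AdS black holes and [14] for a symmetry argument. On the rigorous side, Joykutty [15] and Hintz [16] located the near-horizon QNMs of Reissner-Nordström-de Sitter black holes. Angelopoulos, Kehle and Unger [17] proved a transient horizon instability for the spherically symmetric Einstein-Maxwell-scalar system. Gajic [18] obtained tails and instabilities of charged fields on Reissner-Nordström, using estimates that are uniform up to extremality. We are not aware of an asymptotic formula for the norm of the evolution operator, or for the stability radius, in any of these settings.

In this paper we prove such formulas. They hold for every real weight $h>1$, and the error is controlled in operator norm, that is, uniformly over all initial data. They show that the Maeda-Dadhich black hole does have transient growth in null slicing, they give the number of derivatives at which it begins, and they identify it with the Aretakis mechanism. The profile that appears is the one found formally in [12, 13]. What is new is the proof that it governs the whole evolution operator and its resolvent.

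Sec. II presents the black hole and the properties of its master equation that we use. Sec. III introduces the norms, the resolvent and the conserved charge. The results are stated in Sec. IV and proved in Sec. V. Sec. VI contains the conclusions. Appendix A constructs the evolution operator, Appendices B and C treat low frequencies, and Appendix D derives the redshift estimate.

## II. THE MAEDA-DADHICH BLACK HOLE AND THE SCHRÖDINGER-LIKE EQUATION

The spacetime is the product of a static four-dimensional black hole and a hyperbolic space of dimension $n-4$, with $n\ge7$. In terms of the Gauss-Bonnet coupling $\alpha$ and the parameters $\mu\geq0$, $q\le0$, the metric function is [5, 6]

$$f=1+\nu r^2(1-\Omega),\qquad \Omega=\Big[c+\frac{\mu}{\sqrt\alpha\,\nu^2r^3}-\frac{q}{\nu^2r^4}\Big]^{1/2},\qquad \nu=\frac1{2(n-4)\alpha},\quad c=\frac{n-4}{3(n-5)} .\tag{2.1}$$

Equivalently, $f=\Pi/(1+\nu r^2+\nu r^2\Omega)$ with $\Pi=(1-c)\nu^2r^4+2\nu r^2-\mu r/\sqrt\alpha+1+q$. We place the horizon at $r=1$, which fixes $\mu$. The surface gravity is then

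$$\kappa=\frac{f'(1)}2=\frac{3(1-c)\nu^2+2\nu-1-q}{4(1+\nu)} .\tag{2.2}$$

For each $q\in(-1,0]$ this gives a family of black holes that depends analytically on $\kappa\in[0,\kappa_0]$. Since $\Pi$ is convex, $f>0$ for $r>1$.

A tensor mode is labelled by its multipole $l$ and by an eigenvalue $\gamma<-2-(n-5)^2/4$ of the hyperbolic Laplacian. Inserting (2.1) in the master equation of [5, 19] gives

$$-\frac Af\,\partial_t^2\Phi+\frac1{r^2}\partial_r(r^2Af\,\partial_r\Phi)-\Big[\frac{l(l+1)}{r^2}B+|2+\gamma|\,C\Big]\Phi=0,\tag{2.3}$$

where, with $D=r\partial_r$,

$$A=\frac{2[(D+3)\Omega-3c]}{n-4},\quad B=\frac{(D+2)(D+3)\Omega-6c}{n-4},\quad C=\frac{\nu[(D+3)(D+4)\Omega-18c]}{(n-4)(n-5)} .$$

The function $A$ is positive [19]. Let $x$ be the tortoise coordinate, vanishing at infinity, and put $\mathcal S=r\sqrt A$. Then $\varphi=\mathcal S\Phi$ obeys $(-\partial_t^2+\partial_x^2-V)\varphi=0$ with

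$$V=\frac{\partial_x^2\mathcal S}{\mathcal S}+f\mathcal M,\qquad \mathcal M=\frac{l(l+1)B/r^2+|2+\gamma|C}{A}.$$

We use the coordinates $v=t+x$ and $y=1-z$, where $z=1/r$. The horizon is at $y=0$ and the AdS boundary at $y=1$. From now on a prime means $\partial_y$. With $F=z^2f$ and $U=V/F$, the equation and the energy of [5] become

$$2\partial_v\varphi'+(F\varphi')'-U\varphi=0,\qquad E[\varphi]=\frac12\int_0^1\big(F|\varphi'|^2+U|\varphi|^2\big)dy .\tag{2.4}$$

Only three properties of (2.4) will be used.

- **(A1)** $F$ and $z^2U$ are real analytic in $(y,\kappa)\in[0,1]\times[0,\kappa_0]$. Moreover $F>0$ for $y>0$, $F(0)=0$ and $F'(0)=2\kappa$. At $\kappa=0$, $F''(0)=2a>0$.
- **(A2)** At $\kappa=0$, $U(0)=ah(h-1)$ with $h>1$. As $y\to1$, $z^2U\to\lambda(\lambda-1)F(1)$ with $\lambda>1$.
- **(A3)** There is $c_0>0$, independent of $\kappa$, such that $E[\varphi]\ge c_0\int_0^1(F|\varphi'|^2+z^{-2}|\varphi|^2)dy$ for all $\varphi\in H^1(0,1)$ with $\varphi(1)=0$.

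These hold whenever $V/f$ is bounded below by a positive constant, which is a uniform version of the positivity imposed in [5]. They also hold for every mode of the following black holes.

**Proposition 1.** *If $q=0$ and $n\ge9$, then (A1)–(A3) hold for all $l$ and $\gamma$.*

*Proof.* Write $\Omega=\sqrt c\,u$, so that $u\ge1$ and $Du=-\frac32(u-u^{-1})$. Then

$$(D+2)(D+3)u=\frac{3u}4+\frac{15}{2u}-\frac9{4u^3},\qquad (D+3)(D+4)u=\frac{15u}4+\frac{21}{2u}-\frac9{4u^3}.$$

On $u\ge1$ the first expression has minimum $14/3$, at $u=3$. The second has minimum $16\sqrt5/3$, at $u^2=9/5$. Since $c\le5/12$, these minima exceed $6\sqrt c$ and $18\sqrt c$. Hence $B,C>0$, and $\mathcal M$ has a positive lower bound.

An integration by parts (the $S$-deformation of [20]) gives

$$E=\frac12\int_0^1\big(F\mathcal S^2|(\varphi/\mathcal S)'|^2+z^{-2}\mathcal M|\varphi|^2\big)dy .$$

Since $\mathcal S'/\mathcal S=O(1/z)$, this implies (A3). Property (A1) follows from (2.1). Finally, $U(0)=\mathcal M|_{r=1}>0$ at $\kappa=0$, and $\lambda(\lambda-1)=2+\mathcal M|_{r=\infty}/F(1)$. ∎

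Evaluating the coefficients at the extremal horizon gives, for any $q\in(-1,0]$,

$$a=\frac{\nu[1+3(1-c)\nu]}{1+\nu},\qquad h(h-1)=\frac{(n-6)\,l(l+1)+|2+\gamma|\,[1+3(2-3c)\nu+3(1-2c)\nu^2]}{(n-5)[1+3(1-c)\nu]^2},\tag{2.5}$$

where $\nu$ is the positive zero of (2.2).

## III. THE SET UP

### A. The norms and the evolution operator

Let $I=[0,\frac12]$, and let $\|\cdot\|$ denote the norm of $L^2(I)$. For an integer $p\ge1$ we define

$$X_p=\{\varphi\in H^1(0,1):\ \varphi(1)=0,\ \varphi|_I\in H^p(I)\},\qquad \|\varphi\|_p^2=E[\varphi]+\sum_{j=1}^p\|\varphi^{(j)}\|^2 .\tag{3.1}$$

The added terms measure derivatives across the horizon, to which an infalling observer is sensitive. By (A3) and Hardy's inequality, $\|\varphi\|_1$ is equivalent to $\|\varphi'\|_{L^2(0,1)}$, uniformly in $\kappa$. Throughout, $\kappa$ is small, and the constants implied by $\lesssim$ do not depend on $\kappa$, the frequency or the data.

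The Hamiltonian is defined by $\mathcal H\varphi=\psi$ when $\psi\in X_p$ and $2\psi'=U\varphi-(F\varphi')'$. It is the Hamiltonian of [5], conjugated by $z^\lambda$. For $\kappa>0$ it generates a strongly continuous semigroup on $X_p$ (Appendix A), and

$$\frac{dE}{dv}=-|\partial_v\varphi(v,0)|^2 .\tag{3.2}$$

This is why the energy alone shows no growth [7]. We study the norm of the evolution operator, the complex stability radius and the Kreiss constant [1, 5]:

$$G_p(v)=\|e^{v\mathcal H}\|_p,\qquad \epsilon_p=\Big(\sup_{\operatorname{Re}s=0}\|(s-\mathcal H)^{-1}\|_p\Big)^{-1},\qquad \mathcal K_p=\sup_{\operatorname{Re}s>0}\operatorname{Re}s\,\|(s-\mathcal H)^{-1}\|_p .$$

Smooth functions that vanish near $y=1$ form a dense subspace $\mathcal D$ of $X_p$. All estimates are proved for data $\varphi_0\in\mathcal D$ and extend by continuity.

For $k\ge1$, the derivatives $w_k=\partial_y^k\varphi$ satisfy

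$$2\partial_vw_k+Fw_k'+kF'w_k+\sum_{j<k}d_{kj}w_j=0 .\tag{3.3}$$

The coefficients $d_{kj}$ are smooth on $I$, and

$$d_{k,k-1}=\tfrac12k(k-1)F''-U=a(k-h)(k+h-1)+O(y+\kappa).\tag{3.4}$$

We write $b_k(v)=w_k(v,0)$, and a hat denotes the Laplace transform in $v$.

### B. The resolvent

The function $\hat\varphi=(s-\mathcal H)^{-1}\varphi_0$ solves

$$P_s\hat\varphi\equiv(F\hat\varphi')'+2s\hat\varphi'-U\hat\varphi=g,\qquad g=2\varphi_0' .\tag{3.5}$$

For $\operatorname{Re}s\ge0$, the solutions of $P_su=g$ that are smooth at the horizon are those of the Volterra equation

$$u(y)=u(0)+\int_0^y\Theta_s(y,\tilde y)\,(Uu+g)(\tilde y)\,d\tilde y,\qquad \Theta_s(y,\tilde y)=\frac{1-e^{-2s(x(y)-x(\tilde y))}}{2s}.\tag{3.6}$$

Their Taylor coefficients obey

$$2(s+j\kappa)u^{(j)}(0)+\sum_{i<j}d_{ji}(0)u^{(i)}(0)=g^{(j-1)}(0),\qquad j\ge1 .\tag{3.7}$$

Let $\xi_s$ be the smooth homogeneous solution with $\xi_s(0)=1$. Let $\eta_s=Nz^\lambda(1+O(z))$ be the normalizable one. A superscript $0$ will mean $s=\kappa=0$.

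The exponents of $P^0$ at $y=0$ are $h-1$ and $-h$. If $\eta^0$ behaved as $y^{h-1}$, it would be a limit of elements of $X_1$ in the norm on the right of (A3). It would also have $E[\eta^0]=0$, which contradicts (A3). We can therefore fix the real constant $N$ by

$$\eta^0=y^{-h}(1+O(y)).$$

The Wronskian $W=e^{2sx}F(\eta_s\xi_s'-\eta_s'\xi_s)$ is independent of $y$. It does not vanish for $\operatorname{Re}s\ge0$ and $\kappa>0$ (Appendix A), and

$$\hat\varphi(y)=-\frac1W\Big[\eta_s(y)\int_0^ye^{2sx}\xi_s\,g\,d\tilde y+\xi_s(y)\int_y^1e^{2sx}\eta_s\,g\,d\tilde y\Big].\tag{3.8}$$

### C. The near-horizon profile and the conserved charge

Put $\delta=2\kappa/a$, $\tau=\kappa v$, $Y=y/\delta$ and $\sigma=s/\kappa$. The near-horizon approximation replaces $F$ by $F_{\rm nh}=ay(y+\delta)$ and $U$ by $ah(h-1)$. Substitution shows that the resulting equation is solved by

$$K^\kappa(v,y)=\delta^hK(\tau,Y),\qquad K=e^{-h\tau}\theta^{-h}(1+\theta Y)^{-h},\qquad\theta=1-e^{-\tau}.\tag{3.9}$$

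We write $K_j^\kappa=\partial_y^jK^\kappa=\delta^{h-j}K_j$. With $(h)_j$ the Pochhammer symbol,

$$K_j=(-1)^j(h)_j\,e^{-h\tau}\theta^{j-h}(1+\theta Y)^{-h-j}.\tag{3.10}$$

For $j>h-1$, Euler's integral gives the Laplace transform in $\tau$:

$$\hat K_j(\sigma,Y)=(-1)^j(h)_j\frac{\Gamma(j+1-h)\Gamma(\sigma+h)}{\Gamma(\sigma+j+1)}\,{}_2F_1(j+h,\,j+1-h;\,\sigma+j+1;\,-Y).\tag{3.11}$$

Let $\beta=p-h-\frac12$. For $\beta>0$ we define

$$\mathcal G(\tau)=\|K_p(\tau,\cdot)\|_{L^2(0,\infty)}=\frac{(h)_p\,e^{-h\tau}(1-e^{-\tau})^\beta}{\sqrt{2p+2h-1}},\qquad \mathcal R(\sigma)=\|\hat K_p(\sigma,\cdot)\|_{L^2(0,\infty)}.\tag{3.12}$$

Since $K_p$ has a fixed sign, $\mathcal R(\sigma)\le\mathcal R(\operatorname{Re}\sigma)\le\mathcal R(0)<\infty$ for $\operatorname{Re}\sigma\ge0$.

The amplitude of this profile is a linear functional of the data. Let $m=\lceil h\rceil-1$. Fix a smooth cutoff $\zeta$ that equals $1$ near $y=0$ and is supported in $[0,\frac12)$. We have

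$$P^0y^i=a(i+1-h)(i+h)\,y^i+O(y^{i+1}),$$

and the coefficient is nonzero for $0\le i<m$. So there is a unique polynomial $T$ of degree less than $m$ for which the Taylor coefficients of

$$g^0=2\varphi'-P^0(\zeta T)$$

of order less than $m$ vanish at $y=0$. We set

$$\mathcal Q(\varphi)=\begin{cases}-\dfrac{\Gamma(h)}{2\Gamma(2h)\Gamma(1-h)}\displaystyle\int_0^1\eta^0g^0\,dy,&h\notin\mathbb N,\\[3mm] \dfrac{(-1)^h}{2(h)_h}\,(\partial_y^{h-1}g^0)(0),&h\in\mathbb N.\end{cases}\tag{3.13}$$

For $\beta>0$ this functional is bounded on $X_p$ (Appendix C). It is not zero: take $\varphi=\zeta y^h$ for integer $h$, and otherwise take $\varphi\in C_c^\infty(0,1)$ with $\int\eta^0\varphi'\,dy\ne0$. We denote by $\|\mathcal Q\|$ its norm with respect to (3.1) at $\kappa=0$.

At extremality $\mathcal Q$ is conserved. Indeed, for $\varphi\in\mathcal D$, the function $g^0$ associated with $\mathcal H\varphi$ is $-P^0\chi$, where $\chi=O(y^m)$ is $\varphi$ minus its cut-off Taylor polynomial. For non-integer $h$, two integrations by parts give $\int\eta^0P^0\chi\,dy=0$, because $m+1>h$. For integer $h$, the coefficient of $y^{h-1}$ in $P^0\chi$ vanishes.

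For integer $h$, $\mathcal Q$ is the Aretakis constant [11, 21]. Otherwise it is a regularized overlap with the static solution, of the kind that also fixes the amplitudes of late-time tails [22].

## IV. THE RESULTS ON THE TRANSIENT AND THE PSEUDOSPECTRUM

**Theorem 1.** *Assume (A1)–(A3), let $p\ge1$, and put $\beta=p-h-\frac12$. For small $\kappa>0$ the semigroup $e^{v\mathcal H}$ decays exponentially on $X_p$.*

*(a) If $\beta<0$, then $\sup_vG_p(v)\lesssim1$ and $\kappa\lesssim\epsilon_p\lesssim\kappa$.*

*(b) If $\beta>0$, then as $\kappa\to0$,*

$$\big\|\partial_y^p\big[e^{v\mathcal H}\varphi_0-\mathcal Q(\varphi_0)K^\kappa(v)\big]\big\|=o(\delta^{-\beta}),\tag{4.1}$$

*uniformly for $v>0$ and $\|\varphi_0\|_p\le1$. Moreover,*

$$\delta^\beta G_p(v)=\|\mathcal Q\|\,\mathcal G(\kappa v)+o(1)\qquad\text{uniformly for }v\ge0,\tag{4.2}$$

$$\kappa\delta^\beta\,\|(\kappa\sigma-\mathcal H)^{-1}\|_p=\|\mathcal Q\|\,\mathcal R(\sigma)+o(1)\qquad\text{uniformly for }\operatorname{Re}\sigma\ge0.\tag{4.3}$$

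Equation (4.3) determines the $\epsilon$-pseudospectrum in the unstable half-plane. For $\epsilon=\hat\epsilon\,\kappa\delta^\beta$ with $\hat\epsilon$ fixed, it lies between the sets $\{\kappa\sigma:\|\mathcal Q\|\mathcal R(\sigma)>\hat\epsilon^{-1}\pm o(1)\}$.

**Corollary 1.** *If $\beta>0$, then as $\kappa\to0$,*

$$\max_vG_p(v)\sim\|\mathcal Q\|\,\frac{(h)_p\,h^h\beta^\beta}{\sqrt{2p+2h-1}\;(p-\frac12)^{p-1/2}}\Big(\frac a{2\kappa}\Big)^\beta,\qquad v_{\max}\sim\frac1\kappa\ln\frac{2p-1}{2h},\tag{4.4}$$

$$\epsilon_p\sim\frac{\kappa}{\|\mathcal Q\|\,\mathcal R(0)}\Big(\frac{2\kappa}a\Big)^\beta,\qquad \mathcal K_p\sim\|\mathcal Q\|\Big(\frac a{2\kappa}\Big)^\beta\sup_{\sigma>0}\sigma\mathcal R(\sigma).\tag{4.5}$$

*Here $v_{\max}$ is any time at which the maximum is attained.*

As an example, take $n=9$ and $q=0$. Every mode decays for small $\kappa$, by Proposition 1 and Theorem 1. Formula (2.5) becomes

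$$11\,h(h-1)=3l(l+1)+\frac{32+47\sqrt{11}}{98}\,|2+\gamma| .$$

For $l=2$ and $\gamma=-6.5$ it gives $h\approx2.13$, so unbounded growth begins at $p=3$, with $\beta\approx0.37$. For $l=0$ and $\gamma$ close to $-6$ it gives $h<\frac32$, so it begins at $p=2$.

## V. THE PSEUDOSPECTRUM AND THE TRANSIENT EFFECT: PROOFS

We first determine the derivatives of the field on the horizon. A redshift estimate then transfers this information to the whole slice. Fix $y_1\in(\frac12,1)$ such that $((2-y)V)'\ge0$ on $[y_1,1)$ for all small $\kappa$. This is possible because $V$ has a double pole with positive coefficient at $y=1$.

**Lemma 1.** *There is $\rho_0\in(0,\frac12)$ with the following property. Let $s=i\omega$, $\rho=|\omega|+\kappa\le\rho_0$, $k\geq0$ and $\|\varphi_0\|_{k+1}\le1$. Then $|\hat\varphi(y)|\lesssim(y+\rho)^{-1/2}$ for $y\le y_1$, and:*

*(i) if $k<h-\frac12$, then $|\hat b_k|\lesssim\rho^{-1/2}$ and $\int_{\rho\le\rho_0}|\hat b_k|^2d\omega\lesssim1$;*

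*(ii) if $k=h-\frac12$, then $|\hat b_k|\lesssim\rho^{-1/2}|\ln\rho|^{1/2}$;*

*(iii) if $k>h-\frac12$, then $|\hat b_k|\lesssim\rho^{h-1-k}$, and as $\kappa\to0$,*

$$\kappa\delta^{k-h}\,\hat b_k(\kappa\sigma)=\mathcal Q(\varphi_0)\hat K_k(\sigma,0)+o(1),$$

*uniformly in $\varphi_0$ and for $\sigma$ in bounded subsets of $i\mathbb R$.*

The proof is given in Appendices B and C. Next, define

$$\mathcal N[w]=\int_I(y+\kappa)|w|^2dy+|w(\tfrac12)|^2 .$$

Integrating $(y|w|^2)'$ over $I$ gives

$$\|w\|^2\lesssim\mathcal N[w]+\big(\mathcal N[w]\,\mathcal N[w']\big)^{1/2}.\tag{5.1}$$

**Lemma 2.** *Suppose that $k\ge1$ and*

$$2\partial_vZ'+FZ''+kF'Z'+d_{k,k-1}Z=S_1+S_2\quad\text{on }I .$$

*There are positive constants $L_0,c_1,C_1$, independent of $\kappa$, such that*

$$\frac d{dv}\int_Ie^{-L_0y}|Z'|^2dy+c_1\mathcal N[Z']\le C_1\Big(|Z(0)|^2+\mathcal N[Z]+\|S_1\|^2_{H^1(I)}+\int_I\frac{|S_2|^2}{y+\kappa}dy\Big).$$

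*If $\partial_v$ is replaced by $i\omega$ in the equation, the inequality holds without its first term.*

This is a form of the redshift estimate of Dafermos and Rodnianski [23], with the dependence on $\kappa$ made explicit. It is proved in Appendix D.

### A. The estimates uniform in the surface gravity

Let $\|\varphi_0\|_{k+1}\le1$ and $J=\partial_vb_0$. By (3.2), $\int_0^\infty|J|^2dv\le E[\varphi_0]$, and $\hat b_0=(\varphi_0(0)+\hat J)/s$.

For $\operatorname{Re}s\ge0$ and $|s|\ge\rho_0/2$, the kernel in (3.6) is bounded by $1/|s|$. Gronwall's inequality and (3.7) give

$$\sup_{y\le y_1}|\hat\varphi(y)|+|\hat b_k|\lesssim|\hat b_0|+|s|^{-1}.\tag{5.2}$$

Formula (3.8) is holomorphic in $\operatorname{Re}s>0$ and continuous up to the imaginary axis. Hence $\hat b_k$ and $\hat\varphi(y)$ belong to the Hardy space of this half-plane. By the Paley-Wiener theorem, $b_k$ and $\varphi(\cdot,y)$ are square integrable, and Plancherel's formula applies on the imaginary axis. Lemma 1 and (5.2) yield

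$$\int_0^\infty|b_k|^2dv\lesssim\begin{cases}1,&k<h-\frac12,\\ \ln^2\kappa,&k=h-\frac12,\\ \kappa^{2h-1-2k},&k>h-\frac12,\end{cases}\qquad\int_0^\infty|\varphi(v,y)|^2dv\lesssim\frac{\|\varphi_0\|_1^2}{y+\kappa}\quad(y\le y_1).\tag{5.3}$$

In particular, $\int_0^\infty\mathcal N[\varphi]\,dv\lesssim\|\varphi_0\|_1^2$.

Apply Lemma 2 to (3.3), with $Z=w_{k-1}$, $S_1=-\sum_{j\le k-2}d_{kj}w_j$ and $S_2=0$. By (5.1), $\|S_1\|_{H^1}^2$ is at most an arbitrarily small multiple of $\mathcal N[w_k]$ plus a multiple of $\sum_{j<k}\mathcal N[w_j]$. Induction on $k$ gives

$$\sup_v\|w_k\|^2+\int_0^\infty\mathcal N[w_k]\,dv\lesssim\|\varphi_0\|_k^2+\sum_{j<k}\int_0^\infty|b_j|^2dv .\tag{5.4}$$

To control the region near the boundary, multiply (2.4) by $(2-y)F\bar\varphi'$, integrate and take the real part:

$$\frac d{dv}\int_0^1(2-y)F|\varphi'|^2dy+\frac12\int_0^1\Big(|F\varphi'|^2+\big((2-y)V\big)'|\varphi|^2\Big)dy=0 .$$

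The coefficient of $|\varphi|^2$ is nonnegative for $y\ge y_1$ and is $O(y+\kappa)$ elsewhere. So (5.3) implies $\int_0^\infty\!\int_0^1|F\varphi'|^2dy\,dv\lesssim\|\varphi_0\|_1^2$.

Since $h>1$, we can combine this with (3.2) and with (5.4) for $k=1$ to obtain

$$\sup_v\|\varphi(v)\|_1^2+\kappa\int_0^\infty\|\varphi(v)\|_1^2\,dv\lesssim\|\varphi_0\|_1^2 .$$

The semigroup property now gives $v\,G_1(v)^2\lesssim\kappa^{-1}$, and hence

$$G_1(v)\lesssim e^{-c_2\kappa v}\tag{5.5}$$

for some $c_2>0$ independent of $\kappa$. For general $p$ and fixed $\kappa$, (5.3)–(5.5) show that $\int_0^\infty\|\varphi(v)\|_p^2\,dv$ is finite for all data. By Datko's theorem [24], this implies exponential decay on $X_p$.

We also need the corresponding bounds at fixed frequency. Applying (5.3) from time $v$ onwards and using (5.5), we find

$$\int_v^\infty\big(|b_0|^2+\mathcal N[\varphi]\big)\,d\tilde v\lesssim e^{-2c_2\kappa v}\|\varphi_0\|_1^2 .$$

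The Cauchy-Schwarz inequality on intervals of length $1/\kappa$ then gives, for all $s=i\omega$,

$$|\hat b_0|^2+\mathcal N[\hat\varphi]\lesssim\kappa^{-1}\|\varphi_0\|_1^2,\qquad\|\hat\varphi\|_1\lesssim\kappa^{-1}\|\varphi_0\|_1 .\tag{5.6}$$

The Laplace transform of (3.3) has the additional source $S_2=2\varphi_0^{(k)}$. The induction that led to (5.4) therefore gives

$$\kappa\|\hat w_k\|^2\le\mathcal N[\hat w_k]\lesssim\kappa^{-1}\|\varphi_0\|_k^2+\sum_{j<k}|\hat b_j|^2 .\tag{5.7}$$

By (5.2) and (5.6), $|\hat b_j|\lesssim\kappa^{-1/2}\|\varphi_0\|_{j+1}$ for $|\omega|\ge\rho_0/2$.

*Proof of Theorem 1(a).* If $\beta<0$, every $j<p$ satisfies $j<h-\frac12$. Then (3.2), (5.3) and (5.4) give $G_p\lesssim1$. Lemma 1(i), (5.6) and (5.7) give $\epsilon_p\gtrsim\kappa$.

For the opposite bound take $s=-(p+\frac12)\kappa$. The exponents of $P_s$ at the horizon are then $0$ and $p+\frac12$, so $\eta_s\in X_p$ is an eigenfunction. Hence $\|\mathcal H^{-1}\|_p\ge1/|s|$ and $\epsilon_p\le(p+\frac12)\kappa$. ∎

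### B. The transient effect

From now on $\beta>0$ and $\|\varphi_0\|_p\le1$, and all $o(\cdot)$ terms are uniform in $\varphi_0$. By (5.3) and (5.4),

$$\sup_v\|w_k\|^2+\int_0^\infty\mathcal N[w_k]\,dv=o(\delta^{-2\beta})\quad(1\le k<p),\qquad\int_0^\infty\mathcal N[w_p]\,dv\lesssim\delta^{-2\beta}.\tag{5.8}$$

Together with (5.1), this gives $\int_0^\infty\|w_j\|^2dv=o(\delta^{-2\beta})$ for $0\le j<p$.

We apply Lemma 2 with $k=p$ to

$$Z=w_{p-1}-\mathcal Q(\varphi_0)K^\kappa_{p-1}.$$

The sources are $S_1=-\sum_{j\le p-2}d_{pj}w_j$ and

$$S_2=-\mathcal Q(\varphi_0)\Big[(F-F_{\rm nh})K^\kappa_{p+1}+p(F-F_{\rm nh})'K_p^\kappa+\big(d_{p,p-1}-a(p-h)(p+h-1)\big)K^\kappa_{p-1}\Big].$$

We have $F-F_{\rm nh}=O(y^2(y+\kappa))$ and $(F-F_{\rm nh})'=O(y(y+\kappa))$. Also $y^j|K^\kappa_{p-1+j}|\lesssim|K^\kappa_{p-1}|$, by (3.10). With (3.4), it follows that

$$|S_2|\lesssim(y+\kappa)|K^\kappa_{p-1}| .\tag{5.9}$$

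We claim that every term on the right of Lemma 2 has time integral $o(\delta^{-2\beta})$. For $S_1$ this follows from the bound below (5.8).

For $S_2$ and $\mathcal N[Z]$, note that $|K_{p-1}(\tau,Y)|\le|K_{p-1}(\tau,0)|$. The right side belongs to $L^1\cap L^2(d\tau)$, because $p-1-h>-\frac12$. The left side tends to zero as $Y\to\infty$. Dominated convergence gives

$$\int_0^\infty\mathcal N[K^\kappa_{p-1}]\,dv=o(\delta^{-2\beta}),\qquad \mathcal N\Big[\int_0^\infty|K^\kappa_{p-1}|\,dv\Big]=o(\delta^{-2\beta-1}).\tag{5.10}$$

The first of these bounds, with (5.8) and (5.9), controls both terms.

For $Z(v,0)$ we use Plancherel's formula and split the frequencies at $|\omega|=R\kappa$.

- For fixed $R$, Lemma 1(iii) gives $\hat Z(0)=o(\delta^{-\beta-1/2})$ on $|\omega|\le R\kappa$.
- For $|\omega|\ge R\kappa$, the transform of $K^\kappa_{p-1}(\cdot,0)$ is $O(|\omega|^{-\beta-1/2})$, by (3.11). The same bound holds for $\hat b_{p-1}$ while $\rho\le\rho_0$.
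- The remaining frequencies contribute $O(1)$ to $\int|\hat b_{p-1}|^2d\omega$, and there $|\hat b_{p-1}|\lesssim\kappa^{-1/2}$.

Letting first $\kappa\to0$ and then $R\to\infty$, we obtain

$$\int_0^\infty|Z(v,0)|^2dv=o(\delta^{-2\beta}),\qquad\sup_\omega|\hat Z(0)|^2=o(\delta^{-2\beta-1}).\tag{5.11}$$

This proves the claim. Since $\|K_p^\kappa(v)\|\to0$ as $v\to0$, integrating Lemma 2 gives $\sup_v\|Z'\|^2=o(\delta^{-2\beta})$. This is (4.1).

By (3.2) and (5.8), the other terms in $\|\varphi(v)\|_p$ are $o(\delta^{-\beta})$. By (3.10),

$$\delta^\beta\|K_p^\kappa(v)\|=\mathcal G(\tau)\Big[1-\Big(1+\frac\theta{2\delta}\Big)^{1-2p-2h}\Big]^{1/2}=\mathcal G(\tau)+o(1),$$

uniformly in $\tau$. Finally, the norms (3.1) at $\kappa$ and at $0$ agree up to a factor $1+O(\kappa)$. Taking the supremum over $\varphi_0$ proves (4.2).

The function $\mathcal G$ has a unique maximum, at $e^{-\tau}=h/(h+\beta)$. This gives (4.4).

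### C. The distance to the dynamical instability

Let $s=i\omega$. Lemma 1, (5.6) and (5.7) give

$$\mathcal N[\hat w_k]=o(\delta^{-2\beta-1})\quad(0\le k<p),\qquad\mathcal N[\hat w_p]\lesssim\delta^{-2\beta-1}.\tag{5.12}$$

Because $K_p^\kappa(0,y)=0$, the transform $\hat Z$ satisfies the fixed-frequency equation of Lemma 2, with sources $\hat S_1$ and $\hat S_2+2\varphi_0^{(p)}$. The term $\varphi_0^{(p)}$ contributes $O(\kappa^{-1})$ to the right side of the lemma. Every other term is $o(\delta^{-2\beta-1})$, by (5.1) and (5.9)–(5.12). Since $\kappa\|\hat Z'\|^2\le\mathcal N[\hat Z']$, we conclude that

$$\big\|\hat w_p-\mathcal Q(\varphi_0)\,\kappa^{-1}\delta^{h-p}\hat K_p(\sigma,\cdot/\delta)\big\|=o(\kappa^{-1}\delta^{-\beta}).\tag{5.13}$$

By (5.6), (5.7) and (5.12), the other terms in $\|\hat\varphi\|_p$ are also $o(\kappa^{-1}\delta^{-\beta})$.

For fixed $\kappa$, all these vector-valued functions of $s$ are bounded and holomorphic in $\operatorname{Re}s>0$, and continuous up to the axis. The maximum principle extends the bounds to $\operatorname{Re}s\ge0$.

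Since $|\hat K_p(\sigma,Y)|\le|\hat K_p(0,Y)|$, the norm of $\hat K_p$ on $0\le Y\le1/(2\delta)$ converges to $\mathcal R(\sigma)$ uniformly in $\sigma$. Taking the supremum over $\varphi_0$ proves (4.3), and completes the proof of Theorem 1.

The formula for $\epsilon_p$ follows from (4.3), because $\mathcal R$ is largest at $\sigma=0$. For $\mathcal K_p$, take the Laplace transform of the time-domain estimates of Sec. V B. An error that is $o(1)$ uniformly in $v$ has a transform that is $o(1)/\operatorname{Re}s$. Hence

$$\delta^\beta\operatorname{Re}s\,\|(s-\mathcal H)^{-1}\|_p=\|\mathcal Q\|\operatorname{Re}\sigma\,\mathcal R(\sigma)+o(1)$$

uniformly in $\operatorname{Re}s>0$. With $\mathcal R(\sigma)\le\mathcal R(\operatorname{Re}\sigma)$, this proves (4.5). ∎

## VI. CONCLUSIONS AND DISCUSSION

We have shown that tensor perturbations of near-extremal Maeda-Dadhich black holes undergo transient growth in null slicing. The amplification is bounded below the threshold $p=h+\frac12$. Above it, the amplification diverges as $\kappa^{-\beta}$ and its peak occurs at a time fixed by $\kappa$, $h$ and $p$.

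To leading order the evolution operator has rank one: it reads the charge $\mathcal Q$ from the data and returns the near-horizon profile. This gives a precise form of the connection between non-modal transients and the Aretakis instability asked about in [7]. No fine tuning is needed, since every fixed datum with $\mathcal Q\ne0$ is amplified. For non-integer $h$ this includes data supported away from the horizon.

By (5.5), every QNM decays at a rate of at least $c_2\kappa$. The stability radius is of order $\kappa^{1+\beta}$, so the spectral gap overestimates the distance to instability by an unbounded factor. The proofs use only (A1)–(A3), and so apply to any other static AdS problem with these properties.

Several questions remain.

1. The results concern one mode $(l,\gamma)$ at a time, in the limit $\kappa\to0$. They give no rate of convergence, and they do not cover the benchmark parameters of [5], which are far from extremality.
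2. At the threshold $\beta=0$, (5.3) and (5.4) give only the upper bound $G_p\lesssim|\ln\kappa|$.
3. We have not proved (4.3) in the stable half-plane. There the profile (3.11) has poles at $\sigma=-h,-h-1,\dots$, matching the near-horizon QNMs of [16].
4. The analysis is linear, and the backreaction of the growing derivatives remains to be studied.

## APPENDIX A: THE EVOLUTION OPERATOR

Let $\kappa>0$, and let $\varphi$ be in the domain of $\mathcal H$.

Near $y=1$ we have $(F\varphi')'-U\varphi\in L^2$, and the homogeneous solutions behave as $z^\lambda$ and $z^{1-\lambda}$. Variation of constants gives $\varphi=O(z^{1+\varepsilon})$ and $\varphi'=O(z^\varepsilon)$ for some $\varepsilon>0$.

Near $y=0$ we have $F\varphi'\in H^p(I)$. For $1\le k\le p$, the function $F|\varphi^{(k)}|^2$ therefore has an integrable derivative. Its limit at $0$ vanishes, because $\varphi^{(k)}\in L^2$.

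These facts justify the integrations by parts in the text. With $\psi=\mathcal H\varphi$, they give

$$2\operatorname{Re}\langle\varphi,\psi\rangle_E=\operatorname{Re}\int_0^1\big(U\bar\varphi-(F\bar\varphi')'\big)\psi\,dy=2\operatorname{Re}\int_0^1\bar\psi'\psi\,dy=-|\psi(0)|^2,\tag{A1}$$

which is (3.2).

If $W(s)=0$ with $\operatorname{Re}s\ge0$, then $\xi_s$ is an eigenfunction, and this identity gives $2\operatorname{Re}s\,E[\xi_s]=-|s|^2$. Thus $s=0$. But $P_0\xi_0=0$ implies $E[\xi_0]=0$, which contradicts the coercivity of the energy. So $W\ne0$.

For smooth $g$, a continuous solution of (3.6) satisfies

$$u'=\frac1F\int_0^ye^{-2s(x(y)-x(\tilde y))}(Uu+g)\,d\tilde y .$$

The function $x-(2\kappa)^{-1}\ln y$ is smooth. Rescaling $\tilde y$ by $y$ shows that $u'$ is as regular as $Uu+g$, so $u$ is smooth at the horizon. The right side of (3.8) is such a solution. For $\varphi_0\in\mathcal D$ it is a multiple of $\eta_s$ near $y=1$, so it belongs to $X_p$. Hence $s-\mathcal H$ has dense range for $s>0$.

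Multiplying (3.3) by $\bar w_k$ and integrating over $I$ produces a boundary term of favourable sign at $y=\frac12$, and other terms bounded by $\|\varphi\|_p^2$. Together with the energy identity, this shows that $\mathcal H$ minus a constant is dissipative. The operator $\mathcal H$ is closed, and its domain contains $\mathcal D$. By the Lumer-Phillips theorem [24], it generates a strongly continuous semigroup.

## APPENDIX B: THE HOMOGENEOUS SOLUTIONS AT LOW FREQUENCY

**Lemma 3.** *For $s=i\omega$ and $\rho=|\omega|+\kappa$ sufficiently small,*

$$|\xi_s|\lesssim\Big(1+\frac y\rho\Big)^{h-1}\ \ (y\le y_1),\qquad|\eta_s|\lesssim y^{-1/4}(y+\rho)^{1/4-h},\qquad|W|\gtrsim\rho^{1-h}.\tag{B1}$$

*Moreover, as $\kappa\to0$, uniformly for $\sigma$ in bounded subsets of $i\mathbb R$,*

$$\delta^{h-1}W(\kappa\sigma)\to\frac{a\,\Gamma(2h)\,\Gamma(1+\sigma)}{\Gamma(h)\,\Gamma(h+\sigma)}.\tag{B2}$$

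*Proof. Upper bounds.* Since $F\gtrsim y(y+\kappa)$,

$$|\Theta_s(y,\tilde y)|\le\min\big(|\omega|^{-1},|x(y)-x(\tilde y)|\big)\lesssim\rho^{-1}\big(1+|\ln(y/\tilde y)|\big).$$

Gronwall's inequality in (3.6) gives $|\xi_s|\lesssim1$ and $|F\xi_s'|\lesssim\rho$ for $y\le\rho$.

For $\rho\le y\le y_1$, the vector $\mathbf X_u=(u,\,Fu'/(ay))$ of a homogeneous solution $u$ satisfies

$$y\mathbf X_u'=\big[\mathbf M+O(y+\rho/y)\big]\mathbf X_u,\qquad\mathbf M=\begin{pmatrix}0&1\\h(h-1)&-1\end{pmatrix}.$$

The eigenvalues of $\mathbf M$ are $h-1$ and $-h$, and the latter has eigenvector $(1,-h)$. The error term has a uniformly bounded integral against $dy/y$.

Integrating outwards from $\rho$ gives $|\mathbf X_\xi|\lesssim(y/\rho)^{h-1}$. The solution $\eta_s$ is continuous in $(s,\kappa)$ and uniformly bounded on $[y_1,1]$. Integrating inwards from $y_1$ gives $|\mathbf X_\eta|\lesssim y^{-h}$.

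For $y\le\rho$ we use

$$\eta_s(y)=\eta_s(\rho)+\Theta_s(y,\rho)\,(F\eta_s')(\rho)-\int_y^\rho\Theta_s(y,\tilde y)\,U\eta_s\,d\tilde y .$$

Gronwall's inequality for $|\eta_s|/(1+\ln(\rho/y))$ shows that this ratio is $O(\rho^{-h})$. The first two bounds in (B1) follow.

*The limit of the Wronskian.* Fix a small $y_*$. Duhamel's formula from $y_*$ inwards, together with the normalization of $\eta^0$, gives

$$y^h\mathbf X_\eta(y)=(1,-h)+O(y_*+\rho/y)+o(1),\qquad\rho\le y\le y_*.\tag{B3}$$

Here $o(1)$ refers to $\rho\to0$ at fixed $y_*$.

For bounded $\sigma$ and $Y$, the kernel of (3.6), written in the variable $Y$, converges to that of the near-horizon equation and has an integrable majorant. Hence $\xi_s(\delta Y)$ converges to ${}_2F_1(h,1-h;1+\sigma;-Y)$, and for $Y>0$ so does its first derivative in $Y$. For large $Y$ this function is asymptotic to

$$\frac{\Gamma(1+\sigma)\Gamma(2h-1)}{\Gamma(h)\Gamma(h+\sigma)}\,Y^{h-1},$$

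and the asymptotic relation can be differentiated.

At $y=\delta Y$ we also have $e^{2sx}=1+O(1/Y)$, because $|x|\lesssim1/y$. We evaluate $W$ at this point using (B3), and let $\kappa\to0$, then $Y\to\infty$ and $y_*\to0$. The result is (B2).

*The lower bound.* The limit (B2) has no zeros on the imaginary axis. This proves $|W|\gtrsim\rho^{1-h}$ for $|\omega|\le\kappa$.

Now let $|\omega|\ge\kappa$. The function $\tilde\eta=e^{sx}\eta_s$ is real and solves $\partial_x^2\tilde\eta=(V-\omega^2)\tilde\eta$. Put $\mathcal E=\omega^2\tilde\eta^2+(\partial_x\tilde\eta)^2$. Then

$$|\partial_x\ln\mathcal E|\le|V|/|\omega|,\qquad |W|^2=\lim_{x\to-\infty}\mathcal E .$$

By (B3) there is a fixed $L$ such that $|\eta_s(L\rho)|\gtrsim\rho^{-h}$ for small $\rho$. On the region $y\le L\rho$ we have $\int|V|\,dx=\int_0^{L\rho}|U|\,dy\lesssim|\omega|$. Therefore

$$|W|^2\gtrsim\mathcal E|_{y=L\rho}\ge\omega^2|\eta_s(L\rho)|^2\gtrsim\rho^{2-2h}.\qquad∎$$

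## APPENDIX C: THE PROOF OF LEMMA 1

Insert (B1) in (3.8) and use the Cauchy-Schwarz inequality with $\|g\|_{L^2(0,1)}\lesssim1$. The first term is $O(y^{1/4}(y+\rho)^{-3/4})$ and the second is $O((y+\rho)^{-1/2})$. This is the bound on $\hat\varphi$.

For the horizon values, let $j_0=\min(k,m)$. On polynomials of degree less than $j_0$, taken modulo $y^{j_0}$, the operator $P_s$ is an $O(\rho)$ perturbation of the invertible operator $P^0$. So there is a polynomial $T_s$ of degree less than $j_0$, with bounded coefficients, such that

$$g_s=g-P_s(\zeta T_s)$$

vanishes to order $j_0$ at the horizon.

We have $\|g\|_{H^k(I)}\lesssim1$. By Hardy's inequality and Taylor's formula,

$$|g_s|\le y^{j_0}g_*,\qquad\|g_*\|_{L^2(0,1)}\lesssim1,\tag{C1}$$

where $g_*$ does not depend on $s$. If $k>m$, then also $g_*\lesssim1$ on $I$. If $k\ge m$, then $g_s-g^0$ is supported in $I$, is $O(\rho y^m)$, and has derivatives that are $O(\rho)$.

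The function $\hat\varphi-\zeta T_s$ has source $g_s$, and its $k$-th derivative at the horizon is $\hat b_k$. Equations (3.7) and (3.8) give

$$\hat b_k=-\frac{\xi_s^{(k)}(0)}W\int_0^1e^{2sx}\eta_s\,g_s\,dy+R_k .\tag{C2}$$

Here $R_j$ is the solution of the recursion (3.7) with source $g_s$ and $R_0=0$. Since $|s+j\kappa|\gtrsim\rho$ for $j\ge1$,

$$|\xi_s^{(k)}(0)|\lesssim\rho^{-k},\qquad R_k=0\ \ (k\le m),\qquad|R_k|\lesssim\rho^{m-k}\ \ (k>m).\tag{C3}$$

**Cases (i) and (ii).** Here $k\le m$, so

$$|\hat b_k|\lesssim\int_0^1\mathcal T(\rho,y)\,g_*(y)\,dy,\qquad\mathcal T=\rho^{h-1-k}\,y^{k-1/4}(y+\rho)^{1/4-h}.$$

The Cauchy-Schwarz inequality gives both pointwise bounds.

The kernel $\mathcal T$ is homogeneous of degree $-1$. For $k<h-\frac12$ it satisfies $\int_0^\infty\mathcal T(1,y)\,y^{-1/2}dy<\infty$. A nonnegative kernel with these two properties defines a bounded operator on $L^2(0,\infty)$ [25, Theorem 319]. This gives the integral bound in (i).

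**Case (iii), non-integer $h$.** Now $k\ge m>h-1$, and $|\eta_s|\lesssim y^{-h}$. If $k=m$, then $y^{m-h}\in L^2$. If $k>m$, then $y^{m-h}\in L^1$ and $g_*$ is bounded on $I$. In both cases the integral in (C2) is bounded. The same argument shows that $\mathcal Q$ is bounded on $X_{k+1}$.

As $\rho\to0$, $e^{2sx}\eta_s\to\eta^0$ pointwise. By dominated convergence, $y^m(e^{2sx}\eta_s-\eta^0)\to0$ in $L^2(0,1)$ when $k=m$. When $k>m$ it tends to zero in $L^1(I)$ and in $L^2(\frac12,1)$. So the integral in (C2) tends to $\int_0^1\eta^0g^0\,dy$, uniformly in $\varphi_0$.

By (C3), $R_k=o(\rho^{h-1-k})$. Thus $|\hat b_k|\lesssim\rho^{h-1-k}$. For bounded $\sigma$, (3.4) and (3.7) give

$$\delta^k\xi_s^{(k)}(0)\to(-1)^k\frac{(h)_k(1-h)_k}{(1+\sigma)_k}.$$

Inserting this and (B2) in (C2), and comparing with (3.11) and (3.13), gives the stated limit.

**Case (iii), integer $h$.** Now $m=h-1$ and $k\ge h$. The functional $\mathcal Q$ is bounded on $X_{k+1}$ by the Sobolev inequality.

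By (3.4), $d_{h,h-1}(0)=O(\kappa)$. The recursion (3.7) therefore gains one factor of $\rho$ at the step $j=h$, and $|\xi_s^{(k)}(0)|\lesssim\rho^{1-k}$. The integral in (C2) is $O(|\ln\rho|)$. So the first term of (C2) is $O(\rho^{h-k}|\ln\rho|)=o(\rho^{h-1-k})$.

For the second term, (3.7) gives

$$R_k=\frac{(\partial_y^{h-1}g^0)(0)}{2(s+h\kappa)}\prod_{j=h+1}^k\frac{-a(j-h)(j+h-1)}{2(s+j\kappa)}+O(\rho^{h-k}).$$

By (3.11) and (3.13), the leading term equals $\kappa^{-1}\delta^{h-k}\mathcal Q(\varphi_0)\hat K_k(\sigma,0)$, and it is $O(\rho^{h-1-k})$. This completes the proof. ∎

## APPENDIX D: THE PROOF OF LEMMA 2

Put $\varpi=e^{-L_0y}$. Multiplying the equation by $\varpi\bar Z'$, integrating over $I$ and taking the real part gives

$$\frac d{dv}\int_I\varpi|Z'|^2+\frac12\,\varpi F|Z'|^2\Big|_{y=1/2}+\int_I\varpi\Big[\big(k-\tfrac12\big)F'+\tfrac12L_0F\Big]|Z'|^2=\operatorname{Re}\int_I\varpi\,\big(S_1+S_2-d_{k,k-1}Z\big)\bar Z' .$$

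Near the horizon $F'\gtrsim y+\kappa$, and away from it $F$ is bounded below. For a large fixed $L_0$, the bracket is therefore $\gtrsim y+\kappa$ on all of $I$. The second and third terms together then control $\mathcal N[Z']$.

On the right side, we write $\operatorname{Re}(Z\bar Z')=\frac12(|Z|^2)'$ and integrate by parts both this term and the one containing $S_1$. Together they are bounded by a multiple of

$$|Z(0)|^2+|Z(\tfrac12)|^2+\|Z\|^2+\|S_1\|^2_{H^1(I)} .$$

By (5.1), $\|Z\|^2$ is at most a small multiple of $\mathcal N[Z']$ plus a multiple of $\mathcal N[Z]$. The term containing $S_2$ is at most a small multiple of $\mathcal N[Z']$ plus a multiple of $\int_I|S_2|^2/(y+\kappa)\,dy$. Absorbing the small multiples on the left proves the inequality.

If $\partial_v$ is replaced by $i\omega$, the first term has zero real part, and the rest of the argument is unchanged. ∎

## REFERENCES

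[1] L. N. Trefethen and M. Embree, *Spectra and Pseudospectra* (Princeton University Press, 2005).

[2] J. L. Jaramillo, R. Panosso Macedo and L. Al Sheikh, Phys. Rev. X **11**, 031003 (2021).

[3] J. L. Jaramillo, Class. Quantum Grav. **39**, 217002 (2022).

[4] J. Carballo and B. Withers, JHEP **10** (2024) 084, arXiv:2406.06685.

[5] J.-N. Chen, L.-B. Wu and Z.-K. Guo, Class. Quantum Grav. **41**, 235015 (2024), arXiv:2407.03907.

[6] H. Maeda and N. Dadhich, Phys. Rev. D **74**, 021501 (2006).

[7] J. Besson, J. Carballo, C. Pantelidou and B. Withers, *Transients in black hole perturbation theory*, arXiv:2507.16493.

[8] J. Carballo, C. Pantelidou and B. Withers, arXiv:2503.05871.

[9] J. Besson and J. L. Jaramillo, arXiv:2412.02793.

[10] C. M. Warnick, Commun. Math. Phys. **333**, 959 (2015).

[11] S. Aretakis, Commun. Math. Phys. **307**, 17 (2011); Ann. Henri Poincaré **12**, 1491 (2011).

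[12] S. E. Gralla, A. Zimmerman and P. Zimmerman, *Transient instability of rapidly rotating black holes*, arXiv:1608.04739.

[13] S. E. Gralla, A. Ravishankar and P. Zimmerman, *Semi-local quantum criticality and the instability of extremal planar horizons*, arXiv:1808.07053.

[14] S. Hadar, *Near-extremal black holes at late times, backreacted*, arXiv:1811.01022.

[15] J. Joykutty, arXiv:2112.05669.

[16] P. Hintz, *Quasinormal modes of near-extremal Reissner-Nordström-de Sitter spacetimes*, arXiv:2504.01734.

[17] Y. Angelopoulos, C. Kehle and R. Unger, arXiv:2603.10378.

[18] D. Gajic, arXiv:2603.28861.

[19] L.-M. Cao, L.-B. Wu, Y. Zhao and Y.-S. Zhou, arXiv:2307.06801.

[20] A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110**, 901 (2003).

[21] T. Katagiri and M. Kimura, arXiv:2112.09832.

[22] D. Gajic, *Late-time asymptotics for geometric wave equations with inverse-square potentials*, J. Funct. Anal. **285** (2023).

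[23] M. Dafermos and I. Rodnianski, Commun. Pure Appl. Math. **62**, 859 (2009).

[24] K.-J. Engel and R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations* (Springer, 2000).

[25] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, 1952).
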